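# Category, measure and pointwise compactness on totally bounded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a totally bounded group, commutative or not, that is not contained in a Haar null $F_\sigma$ subset of its completion. We prove that every pointwise compact set of continuous real functions on $H$ is metrizable. Applied to characters of Baire abelian groups, this gives the theorem of Ferrer, Hernández, Sepúlveda and Trigos-Arrieta. It also shows that a totally bounded group is Baire if and only if it is a Namioka space. The same method answers, in ZFC, Bellow's problem on pointwise compact sets of measurable functions. An example shows that compactness cannot be weakened to countable compactness.

## 1. Introduction and basic facts

Pointwise duality [8] identifies a totally bounded abelian group $G$ with the character group of its dual $\widehat G_p$. A compact subset of $G$ is thus a pointwise compact set of functions on $\widehat G_p$. Chasco, Domínguez and Tkachenko [6] asked whether such a set must be finite when $\widehat G_p$ is Baire, and proved this for bounded torsion groups. Außenhofer and Dikranjan [1] settled the torsion case, and Ferrer, Hernández, Sepúlveda and Trigos-Arrieta [9, Theorem 2.12] the general case. Nontrivial convergent sequences had been excluded earlier, for Baire duals in [5] and for nonmeasurable duals in [7].

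We show that this is the linear case of a theorem about arbitrary continuous functions. *If a totally bounded group $H$ is not contained in a Haar null $F_\sigma$ subset of its completion, then every compact subset of $C_p(H)$ is metrizable* (Theorem 2.7). The group need not be commutative, and the hypothesis holds both for Baire groups and for groups of positive outer measure. Consequently, *every Baire totally bounded group is a Namioka space*. The same is true of every dense Baire subspace of a product of separable metrizable spaces. Mykhaylyuk [18] proved the latter for subspaces that are dense in the topology of uniform convergence, and Bareche and Bouziad [2] for Baire spaces $C_p(Y)$ with $Y$ $b$-discrete.

On the measure side, one would like to discard the group and the topology altogether. This is a problem of A. Bellow (Ionescu Tulcea) from the 1970s: is a pointwise compact set of measurable functions metrizable, provided that no two of its members agree almost everywhere? The answer is positive for sequentially compact or convex sets [13], for perfect measures [10], and under additional axioms such as CH; see [20] and [11, 463Za and §536]. To our knowledge the problem has remained open in ZFC. *We answer it positively* (Theorem 3.2).

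Both proofs show that a counterexample would produce a map onto a large Cantor cube, and then that no such map exists. This plan is in the spirit of the partial solutions of Talagrand and Fremlin just cited. The use of irreducible maps follows [14, p. 213] and [9]. The new point is that the two halves of each argument can be made to meet at the same cardinal: $\operatorname{add}(\mathcal M)$ in Theorem 2.7 and $\operatorname{cov}(\mathcal M)$ in Theorem 3.2.

All spaces and groups are Tychonoff, and $C_p(X)$ is the space of continuous real functions on $X$ with the pointwise topology. We write $2=\{0,1\}$, and $[s]$ for the basic clopen subset of $2^\omega$ given by $s\in2^{<\omega}$. A continuous surjection $\rho:L\to Z$ of compact spaces is *irreducible* if no proper closed subset of $L$ maps onto $Z$. In that case every nonempty open $O\subseteq L$ contains the preimage of the nonempty open set $Z\setminus\rho(L\setminus O)$. By Zorn's lemma, every continuous surjection of compact spaces has an irreducible restriction to a closed subspace.

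The cardinal $\operatorname{add}(\mathcal M)$ is the least number of meager subsets of $2^\omega$ with nonmeager union, and $\operatorname{cov}(\mathcal M)$ is the least number that cover $2^\omega$. The cardinal $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is not eventually dominated by one function. We use two classical facts, due to Miller, Truss and Bartoszyński (see [4, §5]).

- **(C1)** $\omega_1\le\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$, and $\operatorname{cov}(\mathcal M)\le\mathfrak c$.
- **(C2)** $\operatorname{cov}(\mathcal M)$ is the least size of a family $\mathcal G\subseteq\omega^\omega$ such that for every $h\in\omega^\omega$ some $g\in\mathcal G$ agrees with $h$ at only finitely many places.

Throughout, $\Gamma$ denotes one of the following:

- a compact group, with its normalized Haar measure $\mu$;
- a product of compact metrizable spaces, with the Radon product $\mu$ of probability measures of full support.

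Let $\mathcal E$ be the family of subsets of $\Gamma$ that can be covered by countably many closed null sets. We call $X\subseteq\Gamma$ *thick* if $X\cap U\notin\mathcal E$ for every nonempty open $U\subseteq\Gamma$. Thick sets are dense. Every dense Baire subspace is thick, because closed null sets are nowhere dense. A dense subgroup $H$ of a compact group is thick as soon as $H\notin\mathcal E$, because finitely many translates of $H\cap U$ cover $H$.

We need a family $\mathcal A$ of subalgebras of $C(\Gamma)$, with averaging operators $E_A:C(\Gamma)\to A$. For a group, each closed normal subgroup $N$ with $\Gamma/N$ metrizable gives the algebra $A$ of functions constant on its cosets, and $E_A\varphi(x)=\int_N\varphi(xy)\,dy$. For a product, each countable set of coordinates gives the algebra $A$ of functions depending only on them, and $E_A$ integrates out the other coordinates. The Peter–Weyl, Stone–Weierstrass and Fubini theorems give the following.

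- **(A1)** Each $A\in\mathcal A$ is a separable closed sublattice containing the constants. Every countable subset of $C(\Gamma)$ lies in some $A\in\mathcal A$.
- **(A2)** The closure of the union of an increasing sequence in $\mathcal A$ belongs to $\mathcal A$.
- **(A3)** $E_A$ is positive, $E_A1=1$, and $\varphi-E_A\varphi$ is orthogonal to $A$ in $L^2(\mu)$. If $\varphi\ge0$ and $\varphi(x)>0$, then $E_A\varphi(x)>0$.

For a countable dense set $P\subseteq A$, let $\mathcal U(P)$ be the countable family of nonempty sets of the form $\{\psi>0\}$ with $\psi\in P$. Approximating $\psi-\psi(x)/2$ by a member of $P$, we obtain:

- **(A4)** If $\psi\in A$ and $\psi(x)>0$, there is $U\in\mathcal U(P)$ with $x\in U$ and $\inf_U\psi>0$.

Section 2 builds the tools and ends with the main theorem. Section 3 treats measurable functions. Section 4 contains the consequences for duality and joint continuity, and the countably compact example.

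## 2. Independent families and Cantor cubes

**Definition 2.1.** Let $(\Omega,\Sigma,\mu)$ be a probability space and $E\in\Sigma$. A sequence $(W_n^0,W_n^1)_{n<\omega}$ of pairs of measurable sets *oscillates on $E$* if
$$\mu\Big(E\setminus\bigcup_{n\in B}W_n^i\Big)=0\qquad\text{for every infinite }B\subseteq\omega\text{ and }i=0,1.$$
A point $x$ *splits* $B\subseteq\omega$ if $\{n\in B:x\in W_n^i\}$ is infinite for both $i=0$ and $i=1$.

The first lemma is a variant of the results of Bartoszyński and Shelah [3] on unions of closed null sets.

**Lemma 2.2.** *Suppose that $(W_n^0,W_n^1)$ oscillates on $E$, and let $\mathcal B$ be a family of infinite subsets of $\omega$. Let $S$ be the set of points of $E$ that fail to split some member of $\mathcal B$.*

1. *If $|\mathcal B|<\operatorname{cov}(\mathcal M)$, then $S$ is contained in a null set.*
2. *If $|\mathcal B|<\operatorname{add}(\mathcal M)$, $\Omega=\Gamma$, $E$ is closed and all $W_n^i$ are open, then $S\in\mathcal E$.*

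*Proof.* For finite $F\subseteq\omega$ put $R(F)=\bigcup_{i<2}\big(E\setminus\bigcup_{n\in F}W_n^i\big)$. Let $\mathcal F_j$ be the countably infinite family of finite sets $F\subseteq\omega\setminus j$ with $\mu(R(F))<2^{-j}$. By oscillation, each $B\in\mathcal B$ contains a set $h_B(j)\in\mathcal F_j$.

In both cases $|\mathcal B|<\operatorname{cov}(\mathcal M)$. So (C2) gives $h\in\prod_j\mathcal F_j$ such that $Z_B=\{j:h(j)=h_B(j)\}$ is infinite for every $B\in\mathcal B$. A point of $E$ that lies outside $R(h(j))$ for infinitely many $j\in Z_B$ splits $B$. By the Borel–Cantelli lemma, almost every point lies in only finitely many of the sets $R(h(j))$. This proves (1).

In case (2) we also have $|\mathcal B|<\mathfrak b$, so one function eventually dominates all the functions $m\mapsto\min(Z_B\setminus m)$. Hence $\omega$ can be partitioned into consecutive finite intervals $I_k$ such that each $Z_B$ meets all but finitely many of them. The sets $C_k=\bigcup_{j\in I_k}R(h(j))$ are closed, and $\mu(C_k)\to0$. A point of $E$ that lies outside infinitely many $C_k$ splits every member of $\mathcal B$. Thus $S\subseteq\bigcup_m\bigcap_{k\ge m}C_k\in\mathcal E$. ∎

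**Lemma 2.3.** *Let $K\subseteq\mathbb R^X$ be compact, let $f_n\in K$, and let $a<b$. Suppose that $f_n\le a$ on $X\cap W_n^0$ and $f_n\ge b$ on $X\cap W_n^1$. Let $\kappa$ be an uncountable cardinal such that any fewer than $\kappa$ infinite subsets of $\omega$ are split by a single point of $X$. Then a closed subset of $K$ maps continuously onto $2^\kappa$.*

*Proof.* We choose $x_\xi\in X$, for $\xi<\kappa$, so that
$$B_\sigma=\{n:x_\eta\in W_n^{\sigma(\eta)}\text{ for all }\eta\in\operatorname{dom}\sigma\}$$
is infinite for every finite partial function $\sigma$ from $\kappa$ to $2$. At stage $\xi$ there are fewer than $\kappa$ such functions with domain contained in $\xi$, and we let $x_\xi$ split all the corresponding sets $B_\sigma$.

Put $K_\xi^0=\{f\in K:f(x_\xi)\le a\}$ and $K_\xi^1=\{f\in K:f(x_\xi)\ge b\}$. These are disjoint closed sets. For every $z\in2^\kappa$, the family $\{K_\xi^{z(\xi)}:\xi<\kappa\}$ has the finite intersection property. So the natural continuous map from $\bigcap_\xi(K_\xi^0\cup K_\xi^1)$ to $2^\kappa$ is onto. ∎

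**Lemma 2.4.** *Let $X$ be dense in $\Gamma$, and let $K\subseteq C_p(X)$ be compact and nonmetrizable. Then there are $d_n\in K-K$, $\varepsilon>0$, a nonempty open set $U\subseteq\Gamma$, and a sequence of pairs of open sets $(W_n^0,W_n^1)$ oscillating on $U$, such that $d_n<\varepsilon$ on $X\cap W_n^0$ and $d_n>2\varepsilon$ on $X\cap W_n^1$.*

*Proof.* Consider first a fixed $A\in\mathcal A$ and a countable dense set $P\subseteq A$. Choose a countable $D\subseteq X$ that meets every member of $\mathcal U(P)$. Since $K$ is not metrizable, two distinct members of $K$ agree on $D$. So there are $d\in K-K$ vanishing on $D$, a point $y\in X$ and a rational $\varepsilon>0$ with $d(y)>2\varepsilon$.

Choose a continuous $\varphi^1:\Gamma\to[0,1]$ with $\varphi^1(y)>0$ and
$$d>2\varepsilon\quad\text{on }X\cap\{\varphi^1>0\}.$$
By (A3) and (A4), $E_A\varphi^1$ is positive on a member of $\mathcal U(P)$, and hence at some $x\in D$. As $d(x)=0$, there is a continuous $\varphi^0:\Gamma\to[0,1]$ with $\varphi^0(x)>0$ and
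$$d<\varepsilon\quad\text{on }X\cap\{\varphi^0>0\}.$$
Apply (A4) to $\min(E_A\varphi^0,E_A\varphi^1)$ at $x$. We obtain $U\in\mathcal U(P)$ and a rational $\delta>0$ such that $E_A\varphi^i\ge\delta$ on $U$ for $i=0,1$.

Now build increasing chains $(A_\alpha)$ and $(P_\alpha)$ of length $\omega_1$, with $A_\alpha\in\mathcal A$ and $P_\alpha$ countable and dense in $A_\alpha$. Let $d_\alpha,\varepsilon_\alpha,\varphi_\alpha^i,U_\alpha,\delta_\alpha$ be the objects just constructed for $(A_\alpha,P_\alpha)$. At successor stages we require $\varphi_\alpha^0,\varphi_\alpha^1\in A_{\alpha+1}$. At limit stages we take $P_\alpha=\bigcup_{\beta<\alpha}P_\beta$ and $A_\alpha=\overline{P_\alpha}$. This is possible by (A1) and (A2).

For limit $\alpha$, the set $U_\alpha$ belongs to $\mathcal U(P_\beta)$ for some $\beta<\alpha$. By the pressing down lemma, the triple $(U_\alpha,\varepsilon_\alpha,\delta_\alpha)$ has a constant value $(U,\varepsilon,\delta)$ on an uncountable set. Take $\alpha_0<\alpha_1<\cdots$ in that set, and put
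$$d_n=d_{\alpha_n},\qquad W_n^i=\{\varphi_{\alpha_n}^i>0\},\qquad\theta_n^i=\varphi_{\alpha_n}^i-E_{A_{\alpha_n}}\varphi_{\alpha_n}^i.$$
The function $\theta_n^i$ belongs to $A_{\alpha_{n+1}}$ and is orthogonal to $A_{\alpha_n}$. So for each $i$ the sequence $(\theta_n^i)_n$ is bounded and orthogonal, and therefore weakly null in $L^2(\mu)$.

Let $B$ be infinite and $C=U\setminus\bigcup_{n\in B}W_n^i$. For every $n\in B$ we have $\int_C\theta_n^i\,d\mu\le-\delta\mu(C)$. Hence $\mu(C)=0$. ∎

The next two lemmas show that a compact subset of $C_p(X)$, with $X$ thick, cannot map onto $2^{\operatorname{add}(\mathcal M)}$.

**Lemma 2.5.** *If a compact space $L_0$ maps continuously onto $2^{\operatorname{add}(\mathcal M)}$, then there are a closed $L\subseteq L_0$ and an irreducible map $\rho:L\to2^\omega$ such that $\{t:|\rho^{-1}(t)|>1\}$ is nonmeager.*

*Proof.* Put $\lambda=\operatorname{add}(\mathcal M)$. Take closed nowhere dense sets $N_\xi\subseteq2^\omega$, for $\xi<\lambda$, with nonmeager union. For $e\in2$, let $R_\xi^e$ be the union of the sets $[s^\frown e]$, where $s$ runs over the minimal sequences with $[s]\cap N_\xi=\emptyset$. The open sets $R_\xi^0$ and $R_\xi^1$ are disjoint. Every basic neighborhood of a point of $N_\xi$ contains such a set $[s]$, so $N_\xi$ lies in the closure of both.

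Fix a continuous surjection $(\rho_0,\zeta):L_0\to2^\omega\times2^\lambda$. Let $L_1$ be the set of $f\in L_0$ such that, for all $\xi$ and $e$,
$$\rho_0(f)\in R_\xi^e\ \Longrightarrow\ \zeta(f)(\xi)=e.$$
Then $L_1$ is closed and $\rho_0(L_1)=2^\omega$. Let $\rho:L\to2^\omega$ be an irreducible restriction of $\rho_0|L_1$.

The compact set $\rho(\{f\in L:\zeta(f)(\xi)=e\})$ contains $R_\xi^e$, and hence contains $N_\xi$. This holds for both values of $e$, so every fiber over $N_\xi$ has at least two points. ∎

**Lemma 2.6.** *Let $X\subseteq\Gamma$ be thick, let $L\subseteq C_p(X)$ be compact, and let $\rho:L\to2^\omega$ be irreducible. Then $\rho^{-1}(t)$ is a singleton for comeager many $t$.*

*Proof.* For $s\in2^{<\omega}$ and $m\ge1$ put
$$X_{s,m}=\{x\in X:|f(x)-g(x)|\le1/m\text{ for all }f,g\in\rho^{-1}[s]\},$$
and let $F_{s,m}$ be the closure of $X_{s,m}$ in $\Gamma$. Evaluation at a given $x\in X$ is continuous on $L$, so it varies by at most $1/m$ on some nonempty open subset of $\rho^{-1}[s]$. By irreducibility, that subset contains $\rho^{-1}[s']$ for some $s'\supseteq s$. Thus
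$$X=\bigcup_{s'\supseteq s}X_{s',m}\qquad\text{for all }s\text{ and }m.\tag{2.1}$$

By (A1), there is $A\in\mathcal A$ whose closure in $L^2(\mu)$ contains the indicator functions of all the sets $F_{s,m}$. Fix a countable dense $P\subseteq A$. For $U\in\mathcal U(P)$ and $m\ge1$, consider the open set
$$O_{U,m}=\bigcup\{[s]:\mu(F_{s,m}\cap U)>0\}.$$
This set is dense in $2^\omega$. Indeed, suppose that it misses $[s]$, and take a nonempty open $V$ with $\overline V\subseteq U$. By (2.1), the closed null sets $F_{s',m}\cap\overline V$, for $s'\supseteq s$, cover $X\cap V$. This contradicts thickness.

Let $t$ belong to all the countably many sets $O_{U,m}$, and suppose that $f,g\in\rho^{-1}(t)$ are distinct. There are $m$ and a nonzero continuous $\varphi\ge0$ on $\Gamma$ such that $|f-g|>1/m$ on $X\cap\{\varphi>0\}$. By (A3) and (A4), $E_A\varphi$ is positive on some $U\in\mathcal U(P)$. Choose an initial segment $s$ of $t$ with $\mu(F_{s,m}\cap U)>0$. By the choice of $A$,
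$$\int_{F_{s,m}}\varphi\,d\mu=\int_{F_{s,m}}E_A\varphi\,d\mu>0.$$
So the open set $\{\varphi>0\}$ meets $F_{s,m}$, and therefore meets $X_{s,m}$. This is impossible, since $f,g\in\rho^{-1}[s]$. ∎

**Theorem 2.7.** *If $X$ is a thick subspace of $\Gamma$, then every compact subset of $C_p(X)$ is metrizable. In particular, this holds when $X$ is a totally bounded group that is not contained in a Haar null $F_\sigma$ subset of its completion, and hence for every Baire totally bounded group.*

*Proof.* Suppose that $K\subseteq C_p(X)$ is compact and nonmetrizable. Take $d_n$, $\varepsilon$, $U$ and $W_n^i$ from Lemma 2.4. Let $E\subseteq U$ be a closed set with nonempty interior, so that $X\cap E\notin\mathcal E$.

By Lemma 2.2(2), any fewer than $\operatorname{add}(\mathcal M)$ infinite subsets of $\omega$ are split by a single point of $X\cap E$. By Lemma 2.3, a closed subset of the compact set $K-K\subseteq C_p(X)$ maps onto $2^{\operatorname{add}(\mathcal M)}$. Lemma 2.5 now produces an irreducible map whose existence contradicts Lemma 2.6. ∎

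## 3. Measurable functions

In this section $(\Omega,\Sigma,\mu)$ is an arbitrary probability space. A set of measurable real functions on $\Omega$ is *separated* if no two distinct members agree almost everywhere. The averaging operators are no longer available. In their place we use a transfinite argument, which works for the cardinal $\operatorname{cov}(\mathcal M)$ that appears in Lemma 2.2(1).

**Lemma 3.1.** *A separated, pointwise compact set $L_0$ of measurable functions $\Omega\to[0,1]$ does not map continuously onto $2^{\operatorname{cov}(\mathcal M)}$.*

*Proof.* Put $\kappa=\operatorname{cov}(\mathcal M)$. Close the family in (C2) under finite modifications. Then every $h\in\omega^\omega$ differs *everywhere* from one of its members. For each infinite $\beta<\omega_1$, transfer this family along a bijection to a family of functions $\beta\to\omega$, and extend these functions by zero to $\omega_1$.

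Taking the union over $\beta$, we obtain a family $\mathcal G$ of at most $\kappa$ functions $\omega_1\to\omega$ with the following property. For every $\beta<\omega_1$ and every $t:\beta\to\omega$, the set
$$J_t=\{\gamma\in\mathcal G:\gamma(\eta)\ne t(\eta)\text{ for all }\eta<\beta\}$$
is nonempty. These sets shrink as $t$ is extended. Moreover:

> $(*)$ Every finite subset of $J_t$ is disjoint from $J_{t^\frown s}$ for some $s\in\omega^{<\omega}$.

Indeed, for $\gamma_0,\dots,\gamma_{r-1}\in J_t$, take $s(l)=\gamma_l(\beta+l)$ for $l<r$.

Suppose that the lemma fails. Then there is a continuous surjection $\pi:L_0\to2^{\mathcal G}$. Let $\pi_t$ be its composition with the projection onto $2^{J_t}$. Call a pair $(L,t)$ *admissible* if $L\subseteq L_0$ is closed and $\pi_t(L)=2^{J_t}$. The pair $(L_0,\emptyset)$ is admissible.

For nonempty $L\subseteq L_0$, let $o_L$ be the essential supremum of $\{|f-g|:f,g\in L\}$. We represent it as the pointwise supremum of a countable subfamily, and put $w(L)=\int o_L\,d\mu$. If $L'\subseteq L$, then $o_{L'}\le o_L$ almost everywhere.

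*Claim. For every admissible $(L,t)$ there is an admissible $(L',t')$ with $L'\subseteq L$, $t'\supseteq t$ and $w(L')<w(L)$.*

Since $J_t\ne\emptyset$, the set $L$ has at least two members. As $L$ is separated, there is $\varepsilon>0$ such that $E=\{o_L>\varepsilon\}$ has positive measure.

Take a closed $M\subseteq L$ such that $\pi_t:M\to2^{J_t}$ is irreducible. Since $|J_t|\le\mathfrak c$, the cube $2^{J_t}$ has a countable dense subset $D$. For $s\in\omega^{<\omega}$ and $z\in D$ put
$$M_{s,z}=\{f\in M:\pi_t(f)\text{ agrees with }z\text{ on }J_t\setminus J_{t^\frown s}\}.$$
The pair $(M_{s,z},t^\frown s)$ is admissible, because each point of $2^{J_{t^\frown s}}$ can be extended by $z$ and then lifted to $M$.

Every nonempty open subset of $M$ contains some $M_{s,z}$. To see this, note that by irreducibility it contains $M\cap\pi_t^{-1}(Q)$, where $Q$ is a nonempty basic open set determined by a finite set $F\subseteq J_t$. Take $z\in D\cap Q$, and take $s$ given by $(*)$ for $F$.

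For each $x\in\Omega$, evaluation at $x$ is continuous on $M$. It therefore varies by at most $\varepsilon$ on some $M_{s,z}$, and then $o_{M_{s,z}}(x)\le\varepsilon$. So the countably many measurable sets $\{o_{M_{s,z}}\le\varepsilon\}$ cover $\Omega$. One of them meets $E$ in a set of positive measure, and for this choice $w(M_{s,z})<w(L)$. The Claim is proved.

We now construct admissible pairs $(L_\xi,t_\xi)$, for $\xi<\omega_1$, using the Claim at successor stages. At a limit stage put $L_\xi=\bigcap_{\eta<\xi}L_\eta$ and $t_\xi=\bigcup_{\eta<\xi}t_\eta$. The domain of $t_\xi$ is a countable ordinal. The map $\pi_{t_\xi}$ sends each of the decreasing compact sets $L_\eta$ onto $2^{J_{t_\xi}}$, so it does the same to their intersection. Hence $(L_\xi,t_\xi)$ is admissible.

The numbers $w(L_\xi)$ form a strictly decreasing $\omega_1$-sequence of reals, which is impossible. ∎

**Theorem 3.2.** *Let $K$ be a separated set of measurable real functions on a probability space, compact in the pointwise topology. Then $K$ is metrizable, and its pointwise topology is the topology of convergence in measure.*

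*Proof.* After composing with a homeomorphism $\mathbb R\to(0,1)$, we may assume that all values lie in $[0,1]$. Let $(f_n)$ be a sequence in $K$. Pass to a subsequence such that, for each rational $q$, the indicator functions of $\{f_n\le q\}$ converge weakly in $L^2(\mu)$ to some $u_q$ with $0\le u_q\le1$.

Fix rationals $a<b$, and put
$$E=\{u_a>0\}\cap\{u_b<1\},\qquad W_n^0=\{f_n\le a\},\qquad W_n^1=\{f_n>b\}.$$
If a measurable $C\subseteq E$ misses infinitely many $W_n^0$, then $\int_Cu_a\,d\mu=0$. If it misses infinitely many $W_n^1$, then $\int_C(1-u_b)\,d\mu=0$. In either case $\mu(C)=0$, so the sequence oscillates on $E$.

If $\mu(E)>0$, then Lemmas 2.2(1) and 2.3 give a closed subset of $K$ that maps onto $2^{\operatorname{cov}(\mathcal M)}$. This contradicts Lemma 3.1. Hence $u_b=1$ almost everywhere on $S=\{u_a>0\}$, and
$$\mu\{f_m\le a,\ f_n>b\}\le\mu(W_m^0\setminus S)+\mu(W_n^1\cap S)\longrightarrow0\qquad(m,n\to\infty).$$
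The set $\{f_n-f_m>2/k\}$ is covered by the sets $\{f_m\le j/k,\ f_n>(j+1)/k\}$ with $0\le j\le k$. So $(f_n)$ is Cauchy in measure.

The rest is the argument of [13]. A further subsequence converges almost everywhere. Its pointwise cluster points in $K$ all agree almost everywhere, so they coincide. By compactness, this subsequence converges pointwise to a member of $K$.

Thus every sequence in $K$ has a subsequence that converges both pointwise and in $L^1$ to the same member of $K$. It follows that $K$ is compact in the $L^1$ metric, and that $L^1$ convergence in $K$ implies pointwise convergence. The identity map from the metric space $K$ to $K$ with the pointwise topology is a continuous bijection of compact spaces, hence a homeomorphism. ∎

## 4. Some applications of the main results

We first recover [9, Theorem 2.12] under a weaker hypothesis. Here $\mathbb T$ is the unit circle in $\mathbb C$, and the completion of $\widehat G_p$ is $\operatorname{Hom}(G,\mathbb T)$.

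**Corollary 4.1.** *If a totally bounded abelian group $G$ has an infinite compact subset, then $\widehat G$ is contained in a Haar null $F_\sigma$ subset of $\operatorname{Hom}(G,\mathbb T)$.*

*Proof.* Suppose that $\widehat G\notin\mathcal E$, and let $K\subseteq G$ be compact and infinite. Taking real and imaginary parts embeds $K$ in a product of two compact subsets of $C_p(\widehat G_p)$. By Theorem 2.7, $K$ is metrizable, so it contains a sequence of distinct points $g_n\to g$. Then $\widehat G$ is covered by the closed sets
$$C_m=\{\chi\in\operatorname{Hom}(G,\mathbb T):\operatorname{Re}\chi(g_n-g)\ge1/2\text{ for all }n\ge m\}.$$
The functions $\chi\mapsto\chi(g_n-g)$ are orthonormal. Hence, for $n\geq m$,
$$\tfrac12\mu(C_m)\le\operatorname{Re}\int_{C_m}\chi(g_n-g)\,d\mu(\chi)\longrightarrow0.$$
So every $C_m$ is null, a contradiction. ∎

Under CH there are meager subgroups of $\mathbb Z_2^\omega$ of positive outer measure, for instance subgroups that are Sierpiński sets. Corollary 4.1 applies to such duals, while [9] does not.

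Recall that an abelian group $H$ is *$g$-barrelled* if the compact subsets of $\widehat H_p$ are equicontinuous.

**Corollary 4.2.** *Let $H$ be a totally bounded abelian group that is not contained in a Haar null $F_\sigma$ subset of its completion. Then $H$ is $g$-barrelled. If $H$ has no infinite compact subsets, it is Pontryagin reflexive.*

*Proof.* We argue as in [9, §3]. By [8], the pointwise dual of $\widehat H_p$ is $H$. So the compact subsets of $\widehat H_p$ are finite by Corollary 4.1. Under the additional hypothesis, the compact-open and pointwise topologies agree on both the dual and the bidual. ∎

A space $X$ is a *Namioka space* if, for every compact $Y$ and every separately continuous $F:X\times Y\to\mathbb R$, there is a dense $G_\delta$ set $R\subseteq X$ such that $F$ is jointly continuous at each point of $R\times Y$. Saint Raymond [19] proved that Tychonoff Namioka spaces are Baire, and that the converse holds for separable spaces and for metrizable spaces. Talagrand [21] showed that the converse fails in general.

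**Corollary 4.3.** *A space $X$ of any of the following kinds is a Namioka space if and only if it is Baire:*

1. *a dense subspace of a compact group, in particular a totally bounded group;*
2. *a dense subspace of a product of separable metrizable spaces, in particular any space $C_p(Z)$;*
3. *a space with a probability measure, defined on the $\sigma$-algebra generated by the cozero sets, that is positive on all nonempty cozero sets.*

*Proof.* Necessity is in [19]. Suppose that $X$ is Baire. Then the compact subsets of $C_p(X)$ are metrizable. This follows from Theorem 2.7 in cases (1) and (2), after taking metrizable compactifications of the factors in (2). It follows from Theorem 3.2 in case (3).

Given $F:X\times Y\to\mathbb R$, put $K=\{F(\cdot,y):y\in Y\}$. This is a compact subset of $C_p(X)$, so the Banach space $C(K)$ is separable. Define $\Phi:X\to C(K)$ by $\Phi(x)(f)=f(x)$. Preimages of closed balls under $\Phi$ are closed.

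For each $m$, cover $C(K)$ by countably many closed balls of radius $1/m$. The union $O_m$ of the interiors of their preimages is dense in $X$, by the Baire property. At each $x\in\bigcap_mO_m$ the map $\Phi$ is norm continuous, so $F$ is jointly continuous at all points of $\{x\}\times Y$. ∎

This yields a noncommutative form of the fact that Baire totally bounded groups are $g$-barrelled, with an arbitrary target in place of $\mathbb T$.

**Corollary 4.4.** *Let $H$ be a Baire totally bounded group and $L$ any topological group. Every pointwise compact set $K$ of continuous homomorphisms $H\to L$ is equicontinuous.*

*Proof.* Let $d$ be a continuous left invariant pseudometric on $L$. By Corollary 4.3, there is $x_0\in H$ such that $(x,f,g)\mapsto d(f(x),g(x))$ is jointly continuous at each point of $\{x_0\}\times K^2$.

Given $\varepsilon>0$ and $g\in K$, choose neighborhoods $U$ of $x_0$ and $O$ of $g$ such that $d(f(x),g(x))<\varepsilon$ and $d(g(x),g(x_0))<\varepsilon$ for all $x\in U$ and $f\in O$. For such $x$ and $f$,
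$$d(f(x_0^{-1}x),e)=d(f(x),f(x_0))<3\varepsilon.$$
Finitely many of the sets $O$ cover $K$, and such pseudometrics generate the topology of $L$. ∎

Finally, we show that "compact" cannot be replaced by "countably compact" in Theorem 2.7, in Corollary 4.1, or in the theorem of [9]. The use of weak $P$-points to control ultrafilter limits is borrowed from [15] and [12].

**Theorem 4.5.** *There is a totally bounded Boolean group $G$ such that $\widehat G_p$ is Baire and $G$ contains an infinite countably compact subset.*

*Proof.* A *weak $P$-point* of $\beta\omega\setminus\omega$ is a point that is not an accumulation point of any countable subset of $\beta\omega\setminus\omega$. Kunen [16] proved that there are $2^{\mathfrak c}$ of them. So we can choose pairwise nonisomorphic weak $P$-points $p_\xi$, for $\omega\le\xi<\mathfrak c$.

Since $\mathfrak c^\omega=\mathfrak c$ and $\operatorname{cf}\mathfrak c>\omega$, there are injections $a_\xi:\omega\to\xi$, for $\omega\le\xi<\mathfrak c$, among which every injection $\omega\to\mathfrak c$ occurs. Let $H$ be the subgroup of all $h\in\mathbb Z_2^{\mathfrak c}$ such that
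$$h(\xi)=\lim_{n\to p_\xi}h(a_\xi(n))\qquad(\omega\le\xi<\mathfrak c).\tag{4.1}$$

*Claim. For pairwise disjoint finite sets $F_n\subseteq\mathfrak c$, there is an infinite $M\subseteq\omega$, with $0\in M$, such that every function from $T=\bigcup_{n\in M}F_n$ to $\mathbb Z_2$ extends to a member of $H$.*

Take a countable $S\supseteq\omega\cup\bigcup_nF_n$ that contains the range of $a_\xi$ whenever $\xi\in S\setminus\omega$. For these $\xi$, the ultrafilters $q_\xi=a_\xi(p_\xi)$ are distinct weak $P$-points of $\beta S\setminus S$. They form a countable discrete set, so there are pairwise disjoint sets $B_\xi\in q_\xi$.

As $M$ runs through an uncountable almost disjoint family, each $q_\xi$ contains $\bigcup_{n\in M}F_n$ for at most one $M$. So we can choose $M$ with $T\notin q_\xi$ for all $\xi\in S\setminus\omega$. Adding $0$ to $M$ does not affect this. Shrink each $B_\xi$ so that it misses $T$.

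Draw an arrow from $\eta$ to $\xi$ when $\eta\in B_\xi$. At most one arrow leaves each point of $S$, and none leaves a point of $T$. Given $u:T\to\mathbb Z_2$, define $h$ on $S$ as follows. Put $h(\eta)=u(\tau)$ if the path from $\eta$, possibly of length zero, ends at $\tau\in T$. Put $h(\eta)=0$ otherwise.

Then $h$ extends $u$ and takes the constant value $h(\xi)$ on $B_\xi$. So (4.1) holds for $\xi\in S\setminus\omega$. For $\xi\notin S$, define $h(\xi)$ recursively by (4.1). This proves the Claim.

Since $F_0$ is arbitrary, $H$ is dense in $\mathbb Z_2^{\mathfrak c}$. Let $N_0\subseteq N_1\subseteq\cdots$ be closed nowhere dense subsets of $\mathbb Z_2^{\mathfrak c}$. There are pairwise disjoint finite sets $F_k$ and functions $u_k:F_k\to\mathbb Z_2$ such that no extension of $u_k$ lies in $N_k$. Indeed, the saturation of $N_k$ under changes on $F_0\cup\dots\cup F_{k-1}$ is still closed and nowhere dense.

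By the Claim, some $h\in H$ extends infinitely many $u_k$, and so $h\notin\bigcup_kN_k$. Thus $H$ is nonmeager. Since finitely many translates of any nonempty open subset of $H$ cover $H$, it is Baire.

Put $G=\widehat H_p$. This is a Boolean group, and $\widehat G_p\cong H$ by [8]. The coordinate characters $e_\xi$ are distinct, and (4.1) says that $e_\xi$ is the $p_\xi$-limit of $(e_{a_\xi(n)})_n$. Hence $\{e_\xi:\xi<\mathfrak c\}$ is an infinite countably compact subset of $G$. It is not metrizable, since otherwise it would be compact, contrary to Corollary 4.1. ∎

Totally bounded groups satisfy the countable chain condition. Our proof of Corollary 4.3 uses more than that, and we have not been able to decide the following. (Compare the ccc results in [18, §4], and Namioka's original theorem [17].)

**Problem 4.6.** Is every Baire topological group with the countable chain condition a Namioka space?

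## References

1. L. Außenhofer and D. Dikranjan, *Mackey groups and Mackey topologies*, Dissertationes Math. 567 (2021).
2. A. Bareche and A. Bouziad, *Some results on separate and joint continuity*, arXiv:0909.2231.
3. T. Bartoszyński and S. Shelah, *Closed measure zero sets*, Ann. Pure Appl. Logic 58 (1992), 93–110.
4. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.
5. M. Bruguera and M. Tkachenko, *Pontryagin duality in the class of precompact Abelian groups and the Baire property*, J. Pure Appl. Algebra 216 (2012), 2636–2647.
6. M. J. Chasco, X. Domínguez and M. Tkachenko, *Duality properties of bounded torsion topological Abelian groups*, J. Math. Anal. Appl. 448 (2017), 968–981.
7. W. W. Comfort, S. U. Raczkowski and F. J. Trigos-Arrieta, *Making group topologies with, and without, convergent sequences*, Appl. Gen. Topol. 7 (2006), 109–124.
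8. W. W. Comfort and K. A. Ross, *Topologies induced by groups of characters*, Fund. Math. 55 (1964), 283–291.
9. M. Ferrer, S. Hernández, I. Sepúlveda and F. J. Trigos-Arrieta, *The Baire property and precompact duality*, arXiv:2405.02624.
10. D. H. Fremlin, *Pointwise compact sets of measurable functions*, Manuscripta Math. 15 (1975), 219–242.
11. D. H. Fremlin, *Measure Theory*, Vols. 4 and 5, Torres Fremlin, 2003 and 2008.
12. M. Hrušák, J. van Mill, U. A. Ramos-García and S. Shelah, *Countably compact groups without non-trivial convergent sequences*, Trans. Amer. Math. Soc. 374 (2021), 1277–1296.
13. A. Ionescu Tulcea, *On pointwise convergence, compactness and equicontinuity*, I: Z. Wahrsch. Verw. Gebiete 26 (1973), 197–205; II: Adv. Math. 12 (1974), 171–177.
14. J. E. Jayne, I. Namioka and C. A. Rogers, *Fragmentability and σ-fragmentability*, Fund. Math. 143 (1993), 207–220.
15. I. Juhász and J. van Mill, *Countably compact spaces all countable subsets of which are scattered*, Comment. Math. Univ. Carolin. 22 (1981), 851–855.
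16. K. Kunen, *Weak P-points in N\**, Colloq. Math. Soc. János Bolyai 23 (1980), 741–749.
17. I. Namioka, *Separate continuity and joint continuity*, Pacific J. Math. 51 (1974), 515–531.
18. V. V. Mykhaylyuk, *Namioka spaces and strongly Baire spaces*, arXiv:1601.05884.
19. J. Saint Raymond, *Jeux topologiques et espaces de Namioka*, Proc. Amer. Math. Soc. 87 (1983), 499–504.
20. M. Talagrand, *Pettis integral and measure theory*, Mem. Amer. Math. Soc. 307 (1984).
21. M. Talagrand, *Espaces de Baire et espaces de Namioka*, Math. Ann. 270 (1985), 159–164.
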